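\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\newcommand{\morse}{\partial_M}
\newcommand{\hd}{\hat d}
\newcommand{\Lab}{\mathcal L}
\newcommand{\Net}{\mathcal N}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\hgt}{\operatorname{ht}}

\title[Connected Morse boundaries without one-ended stable subgroups]{Right-angled Coxeter groups with connected Morse boundaries and no one-ended stable subgroups}
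\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 2$ we construct a right-angled Coxeter group whose Morse boundary is connected, locally connected and contains a sphere of dimension $n-1$, although all of its stable subgroups are virtually free. So the analog of Gromov's surface subgroup question fails for Morse boundaries, and stable subgroups detect neither the connectedness nor the dimension of the Morse boundary. The construction rests on a general criterion, in terms of a coloring of the defining graph, which forces all stable subgroups to be virtually free.
\end{abstract}

\maketitle

\section{Introduction}

We show that the topology of the Morse boundary of a right-angled Coxeter group need not come from its stable subgroups. Our examples contain stable copies of real hyperbolic spaces of arbitrarily high dimension. A counting argument shows that no stable subset with connected boundary is an orbit of a subgroup.

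\subsection{Motivation}

The \emph{Morse boundary} $\morse G$ of a finitely generated group $G$ is a quasi-isometry invariant due to Charney--Sultan \cite{CS} and Cordes \cite{Cor}. It consists of the directions in which $G$ looks hyperbolic. The subgroups made up of such directions are the \emph{stable subgroups} of Durham--Taylor \cite{DuT}. A stable subgroup is hyperbolic, and its Gromov boundary embeds in $\morse G$. Hence, if $\morse G$ is totally disconnected, all stable subgroups of $G$ are virtually free. Right-angled Artin groups (RAAGs) are the model case.

\begin{thm}[Charney--Cordes--Sisto \cite{CCS}, Koberda--Mangahas--Taylor \cite{KMT}]\label{thm:raag}
A RAAG has totally disconnected Morse boundary, and its stable subgroups are free.
\end{thm}

Right-angled Coxeter groups (RACGs) are more varied. Behrstock \cite{Beh} found a circle in the Morse boundary of a RACG of quadratic divergence; it bounds a stable surface subgroup. Tran \cite[Conj.~1.14]{Tran} conjectured that the Morse boundary of a RACG is totally disconnected unless a cycle of the defining graph spans a stable virtual surface subgroup. Graeber--Karrer--Lazarovich--Stark \cite{GKLS} gave counterexamples. Karrer \cite{Kar} showed that the Morse boundary is totally disconnected if the defining graph can be taken apart along cliques and subgraphs of joins; see also \cite{FK}. Cordes--Levcovitz \cite{CL} characterized the RACGs with connected Morse boundary. Building on these works, Cordes--Karrer--Ruane \cite{CKR} recently described all components and characterized total disconnectedness.

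These results decide when the Morse boundary has a non-trivial component. They leave open the group-theoretic part of Tran's conjecture.

\begin{ques}\label{Q}
Let $W$ be a RACG whose Morse boundary is not totally disconnected. Does $W$ contain a stable surface subgroup, or at least a stable subgroup that is not virtually free? Is this so if $\morse W$ is connected?
\end{ques}

This is the analog for Morse boundaries of Gromov's question whether one-ended hyperbolic groups contain surface subgroups, and there is evidence for a positive answer. The answer is positive for hyperbolic RACGs by Gordon--Long--Reid \cite{GLR}. The counterexamples in \cite{GKLS} contain stable surface subgroups as well: the first one visibly in a subgroup of index two, and the second one because it is virtually the group of a cusped hyperbolic $3$-manifold \cite{BC}. Moreover, every compact non-trivial component of $\morse W$ is the boundary of a stable subgroup, which is virtually a surface group if the component is a circle \cite{KMZ,CKR}.

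\subsection{RACGs without one-ended stable subgroups}

We write $W_\Delta$ for the RACG of a finite simplicial graph $\Delta$. Its generators are the vertices of $\Delta$, each has order two, and adjacent vertices commute. Our main result answers all parts of Question~\ref{Q} negatively.

\begin{thm}\label{thm:main}
For every $n\ge 2$ there is a finite simplicial graph $\Delta_n$ such that $W=W_{\Delta_n}$ has the following properties.
\begin{enumerate}
\item The Morse boundary $\morse W$ is connected and locally connected.
\item There is a stable embedding $\Hy^n\to W$. In particular, $\morse W$ contains a sphere of dimension $n-1$.
\item Every stable subgroup of $W$ is virtually free.
\end{enumerate}
\end{thm}

Thus, knowing that all stable subgroups are virtually free does not restrict the stable \emph{subsets} at all.

\begin{cor}\label{cor:univ}
Let $G$ be a hyperbolic group and $Z$ a compact metrizable space of finite dimension. There is a RACG $W$ with connected Morse boundary such that $G$ admits a stable embedding into $W$, the space $Z$ embeds in $\morse W$, and all stable subgroups of $W$ are virtually free.
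\end{cor}

Cordes--Hume \cite{CH} defined the \emph{stable dimension} of a group as the supremum of the asymptotic dimensions of its stable subsets. It bounds the asymptotic dimension of every stable subgroup. This bound can be arbitrarily far from sharp: the stable dimension of $W_{\Delta_n}$ is at least $n$, while its stable subgroups have asymptotic dimension at most one.

In one-ended RAAGs, even the Morse subgroups of infinite index are free \cite{Tran,GenHyp}. Genevois \cite{GenRig} raised the problem of determining the RACGs that behave in this way. The next corollary shows that total disconnectedness of the Morse boundary is not necessary for this.

\begin{cor}\label{cor:raag}
The group $W_{\Delta_n}$ is one-ended and has quadratic divergence, and all its Morse subgroups of infinite index are virtually free. It is not quasi-isometric to a RAAG.
\end{cor}

\subsection{Colorings that force stable subgroups to be virtually free}

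Two disjoint sets of vertices of $\Delta$ are \emph{joined} if every vertex of the first is adjacent to every vertex of the second. A set of vertices is \emph{wide} if it is the union of two joined sets, neither of which is a clique. The special subgroup it generates is then a product of two infinite groups.

\begin{defn}\label{def:adm}
A \emph{$k$-coloring} of $\Delta$ assigns a color in $\{0,\dots,k-1\}$ to some of the vertices. Adjacent vertices may have the same color. Let $J_i$ be the set of all vertices, colored or not, that do not have color $i$. For an integer $c\ge1$, the coloring is \emph{$c$-admissible} if
\begin{itemize}
\item[(A1)] of any two joined sets, at least one contains at most $c$ colors; and
\item[(A2)] the set $J_i$ is wide for every color $i$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:crit}
There is a universal constant $K_0$ with the following property. If a finite simplicial graph $\Delta$ has a $c$-admissible $k$-coloring with $k\ge K_0c$, then every stable subgroup of $W_\Delta$ is virtually free.
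\end{thm}

Here is the idea. By (A2), a Morse geodesic has to meet every color again and again. By (A1), $W_\Delta$ acts on a hyperbolic graph whose hyperbolicity constant is universal and whose edges involve few colors. In this graph, a one-ended stable subgroup branches at a universal scale. Averaging over its finitely many orbits, we find a color so rare that avoiding it cannot stop the branching. This is a contradiction.

A stable subset without a cocompact group escapes this argument. We cut $\Hy^n$ by totally geodesic hypersurfaces and color them periodically according to their distance from a basepoint. Then every long geodesic meets all colors. The difficulty is to realize this pattern in a finite graph so that (A1) holds and the copy of $\Hy^n$ is stable. We achieve this by letting the hypersurfaces that cross a given one spell out its label, one binary digit at a time.

Several ingredients are borrowed. The averaging is an instance of the mass-transport argument by which dense invariant percolation on a non-amenable graph has infinite clusters \cite{BLPS}. Block--Weinberger \cite{BW} used non-amenability in a similar way to exclude periodic tilings. Spelling out a label along a line is a device from self-simulating tilings \cite{DRS}. Our hyperbolic graph is a variant of the cone-offs of Genevois \cite{GenCone}. Part (1) of Theorem~\ref{thm:main} is obtained by checking the criterion of Cordes--Levcovitz \cite{CL}.

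\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains background and two lemmas on Morse geodesics. Theorem~\ref{thm:crit} is proved in Section~\ref{sec:crit}. Section~\ref{sec:labels}, which is independent of that proof, labels an arrangement of hypersurfaces in $\Hy^n$. In Section~\ref{sec:proof} we define $\Delta_n$ and prove Theorem~\ref{thm:main}. Section~\ref{sec:appl} contains the proofs of the corollaries and some questions.

\section{Morse geodesics in Davis complexes}\label{sec:prelim}

We fix notation in Sections~\ref{sub:davis} and~\ref{sub:stable}. In Section~\ref{sub:two} we prove one necessary and one sufficient condition for stability.

\subsection{Notation concerning Davis complexes}\label{sub:davis}

We refer to \cite{Dav} for background. The group $W_\Delta$ is linear, hence residually finite and virtually torsion-free. For a set $S$ of vertices, $W_S$ is the special subgroup generated by $S$. The Davis complex $\Sigma_\Delta$ is a CAT(0) cube complex whose $1$-skeleton is the Cayley graph of $W_\Delta$. We always work in this $1$-skeleton, with the word metric $d$, and write $|g|=d(1,g)$.

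Every word can be turned into a geodesic word for the same element by deleting letters. A word fails to be geodesic exactly if it has two equal letters $s$ such that all letters between them are adjacent to $s$.

Each hyperplane of $\Sigma_\Delta$ is labeled by a vertex of $\Delta$, and crossing hyperplanes have distinct adjacent labels. A path is geodesic if and only if it crosses no hyperplane twice. The \emph{interval} $I(x,y)$ is the set of vertices on geodesics from $x$ to $y$. Intervals, carriers of hyperplanes and cosets of special subgroups are convex. A shortest path between two convex sets crosses exactly the hyperplanes that separate them. The \emph{median} of three vertices lies on the same side of each hyperplane as the majority of them.

Suppose that a geodesic crosses $\mathfrak h_1,\dots,\mathfrak h_r$ in this order and that consecutive ones are disjoint. Then $\mathfrak h_j$ separates $\mathfrak h_i$ from $\mathfrak h_l$ whenever $i<j<l$. We call such a sequence a \emph{chain}.

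\subsection{Stability}\label{sub:stable}

Let $M:[1,\infty)\times[0,\infty)\to[0,\infty)$ be a function. A geodesic is \emph{$M$-Morse} if every $(K,L)$-quasi-geodesic with endpoints on it stays within distance $M(K,L)$ of it. The Morse boundary is the set of asymptote classes of Morse rays, with the direct limit topology of \cite{Cor}.

A quasi-isometric embedding into $W_\Delta$ is \emph{stable} if, for some $M$, all geodesics between points of its image are $M$-Morse. A finitely generated subgroup is \emph{stable} if its inclusion is a stable embedding. A subgroup is \emph{Morse} if quasi-geodesics with endpoints in it stay at a distance from it that is bounded in terms of their constants. We use three standard facts.
\begin{itemize}
\item[(S1)] If two sides of a geodesic triangle are $M$-Morse, then the third is $M'$-Morse, where $M'$ depends only on $M$ \cite[Sec.~2]{Cor}.
\item[(S2)] A stable embedding of a proper geodesic hyperbolic space induces a topological embedding of its Gromov boundary into the Morse boundary \cite[Prop.~4.2]{Cor}.
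\item[(S3)] A subgroup is stable if and only if it is Morse and hyperbolic \cite{Tran}.
\end{itemize}

\subsection{Two lemmas}\label{sub:two}

Both lemmas are variants of known results; compare \cite[Thm~4.2]{CS} and \cite{GenHyp,CL}. We include proofs because we need uniform constants.

\begin{lemma}\label{lem:wide}
Let $H\le W_\Delta$ be stable. There is a constant $\ell$ such that $|h|\le r\ell$ whenever $h\in H$ is a product of $r$ elements, each lying in a special subgroup $W_J$ with $J$ wide.
\end{lemma}

\begin{proof}
Let all geodesics between points of $H$ be $M$-Morse. By deleting letters we find a geodesic word $w_1\cdots w_r$ for $h$ in which each $w_j$ uses only letters of a wide set. Fix $j$, and write this wide set as the union of two joined sets $A$ and $B$ that are not cliques. After commuting letters, we may assume that $w_j=ab$, where $a$ is a word in $A$, $b$ is a word in $B$ and $|a|\ge|b|$. Let $\sigma$ be the resulting geodesic from $1$ to $h$.

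Choose distinct non-adjacent $t,t'\in B$ and put $e=\lfloor |a|/4\rfloor$. The path labeled $(tt')^e a\,(t't)^e$ joins the endpoints of the subpath $a$ of $\sigma$. It runs along three sides of an isometrically embedded $2e\times|a|$ rectangle, so it is a $(2,0)$-quasi-geodesic. A middle vertex of this path has distance at least $2e$ from the subpath $a$. It is separated from each other vertex of $\sigma$ by at least $\lfloor|a|/2\rfloor\ge 2e$ of the hyperplanes crossing $a$. Hence $2e\le M(2,0)$, and $|w_j|\le 4M(2,0)+6$.
\end{proof}

\begin{lemma}\label{lem:morse}
Let $\sigma$ be a geodesic crossing a chain $\mathfrak h_1,\dots,\mathfrak h_r$. Suppose that every subsegment of $\sigma$ of length $\ell$ crosses some $\mathfrak h_j$. Suppose also that, for each $j<r$, the labels of the hyperplanes crossing both $\mathfrak h_j$ and $\mathfrak h_{j+1}$ form a clique. Then $\sigma$ is $M$-Morse, where $M$ depends only on $\ell$ and $\Delta$.
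\end{lemma}

\begin{proof}
Let $\omega$ be the largest size of a clique in $\Delta$. Let $p$ and $q$ be vertices in the carriers of $\mathfrak h_j$ and $\mathfrak h_{j+1}$. Choose vertices $u,v$ of $\sigma$ in these carriers with $d(u,v)\le\ell$. A hyperplane separating $I(p,q)$ from $I(u,v)$ separates $p$ from $u$ and $q$ from $v$. Since $\mathfrak h_j$ and $\mathfrak h_{j+1}$ are disjoint, it crosses both of them. So a shortest path between the two intervals is labeled by a clique and has length at most $\omega$. It follows that
\begin{equation}\label{eq:gap}
d(p,\sigma)\le d(p,q)+\omega+\ell .
\end{equation}

Let $\beta$ be a quasi-geodesic with endpoints on $\sigma$. By the usual taming \cite[Lemma~III.H.1.11]{BH}, we may assume that $\beta$ is an edge path in which each subpath from $p$ to $q$ has length at most $Kd(p,q)+L$, with $K$ an integer. Put $\rho=2K\ell+\omega+\ell$. Consider a subpath $\beta'$ that stays at distance at least $\rho$ from $\sigma$ and whose endpoints $p,q$ are at distance $\rho$ from vertices $p',q'$ of $\sigma$. It suffices to bound the length of $\beta'$.

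Let $s=d(p',q')$. At least $s/\ell-1$ of the $\mathfrak h_j$ separate $p'$ from $q'$. All but at most $2\rho$ of these separate $p$ from $q$. The members of the chain that separate $p$ from $q$ are consecutive. So $\beta'$ contains at least $s/\ell-2-2\rho$ non-overlapping subpaths joining consecutive carriers. By \eqref{eq:gap}, each has length at least $2K\ell$. Therefore
\[
2K\ell\,(s/\ell-2-2\rho)\le \operatorname{length}(\beta')\le K(s+2\rho)+L .
\]
This bounds $s$, and then the length of $\beta'$, in terms of $K,L,\ell$ and $\omega$.
\end{proof}

\section{Stable subgroups and admissible colorings}\label{sec:crit}

Throughout this section, $\Delta$ carries a $c$-admissible $k$-coloring with $k>c$, and $W=W_\Delta$. In Section~\ref{sub:cone} we construct a hyperbolic graph. In Section~\ref{sub:branch} we show that one-ended stable subgroups branch uniformly in it. Section~\ref{sub:count} contains the counting argument.

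\subsection{A uniformly hyperbolic graph}\label{sub:cone}

Let $X$ be the graph with vertex set $W$ in which distinct $x$ and $y$ are adjacent if $x^{-1}y\in W_S$ for a set $S$ containing at most $c$ colors. The set $S$ may contain any number of uncolored vertices. The group $W$ acts on $X$ from the left. We write $\hd$ for the metric of $X$, and
\[
(y|z)_x=\tfrac12\bigl(\hd(x,y)+\hd(x,z)-\hd(y,z)\bigr).
\]
The definition of $X$ gives
\begin{equation}\label{eq:few}
y\in xW_{J_i}\quad\text{for all but at most } c\,\hd(x,y)\text{ colors } i .
\end{equation}

\begin{lemma}\label{lem:hyp}
There is a universal integer $\delta\ge1$, independent of $\Delta$, $c$ and $k$, such that for all vertices $w,x,y,z$ of $X$:
\begin{enumerate}
\item $(y|z)_x\ge\min\{(y|w)_x,(w|z)_x\}-\delta$;
\item every vertex of a geodesic of $X$ from $x$ to $y$ has $\hd$-distance at most $\delta$ from $I(x,y)$.
\end{enumerate}
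\end{lemma}

\begin{proof}
We use the following criterion \cite[Prop.~3.1]{Bow}. Suppose that to any two vertices $x,y$ of a connected graph we assign a connected subgraph containing them. Suppose that this subgraph has diameter at most $b$ if $x$ and $y$ are equal or adjacent, and that all triangles formed by these subgraphs are $b$-slim. Then the graph is hyperbolic, and the subgraphs are at bounded Hausdorff distance from geodesics, with constants depending only on $b$.

We check this for the intervals $I(x,y)$, with $b=1$. If $\hd(x,y)\le1$, then $I(x,y)$ lies in a coset $xW_S$ of $\hd$-diameter at most one.

Now let $p\in I(x,y)$ and let $m$ be the median of $x,y,z$. Let $p_1$ be the median of $x,m,p$ and $p_2$ the median of $y,m,p$. Then $p_1\in I(x,z)$ and $p_2\in I(z,y)$. A hyperplane separating $p$ from $p_1$ separates $\{x,m\}$ from $\{p,y\}$. A hyperplane separating $p$ from $p_2$ separates $\{x,p\}$ from $\{m,y\}$. So each hyperplane of the first kind crosses each hyperplane of the second kind, and the two sets of labels are joined. By (A1), one of them contains at most $c$ colors. Thus $\hd(p,p_1)\le1$ or $\hd(p,p_2)\le1$.
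\end{proof}

We also use part (1) in its equivalent form
\begin{equation}\label{eq:four}
\hd(w,x)+\hd(y,z)\le\max\{\hd(w,y)+\hd(x,z),\ \hd(w,z)+\hd(x,y)\}+2\delta .
\end{equation}

\subsection{The branching property}\label{sub:branch}

Let $H\le W$ be a one-ended stable subgroup, and let $Y$ be the union of the intervals $I(g,h)$ with $g,h\in H$.

\begin{lemma}\label{lem:finite}
The set $Y$ consists of finitely many $H$-orbits. Every ball of $X$ meets $H$ in a finite set, and every left coset of $W_{J_i}$ meets $Y$ in a finite set.
\end{lemma}

\begin{proof}
By (S3), $Y$ lies in a bounded neighborhood of $H$ in the word metric. This is the first claim. Since $k>c$, a set with at most $c$ colors lies in some $J_i$, which is wide by (A2). So Lemma~\ref{lem:wide} gives $|h|\le\ell\,\hd(1,h)$ for $h\in H$, and the second claim follows.

For the third claim, it suffices to consider a single orbit $Hy$. If $hy$ and $h'y$ lie in the same coset of $W_{J_i}$, then $h^{-1}h'\in yW_{J_i}y^{-1}$. Every generator lies in some $J_l$, so Lemma~\ref{lem:wide} gives $|h^{-1}h'|\le(2|y|+1)\ell$.
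\end{proof}

The \emph{depth} of $y\in Y$ is the supremum of $\min\{\hd(y,g),\hd(y,h)\}$ over all $g,h\in H$ with $(g|h)_y\le\delta$; it is $0$ if there is no such pair. Depth is $H$-invariant, so it takes finitely many values. Let $r_0\ge 0$ be larger than all its finite values, and let $Y_\infty$ be the set of points of infinite depth.

Suppose that a vertex $w$ lies on a geodesic of $X$ between $g,h\in H$, at distance at least $r_0+\delta$ from both. By Lemma~\ref{lem:hyp}(2), there is $y\in Y$ with $\hd(w,y)\le\delta$. Then $(g|h)_y\le\delta$, so $y$ has depth at least $r_0$. Hence
\begin{equation}\label{eq:deep}
\hd(w,Y_\infty)\le\delta .
\end{equation}
In particular $Y_\infty\neq\emptyset$, because $H$ is unbounded in $X$.

By Lemma~\ref{lem:finite}, only finitely many elements of $H$ move a given point of $Y$ by at most $28\delta$. As $H$ is residually finite and $H\backslash Y$ is finite, there is a torsion-free normal subgroup $H_0\le H$ of finite index such that $\hd(y,hy)>28\delta$ for all $y\in Y$ and $1\ne h\in H_0$. Let $\Net$ be maximal among the $H_0$-invariant subsets of $Y_\infty$ whose distinct points are more than $28\delta$ apart. By maximality, every point of $Y_\infty$ is within $28\delta$ of $\Net$.

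\begin{defn}
Let $o\in W$ and $x,y\in\Net$. The pair $(x,y)$ is \emph{$o$-outward} if $(o|y)_x\le3\delta$ and $38\delta\le\hd(x,y)\le98\delta$.
\end{defn}

\begin{prop}[Branching property]\label{prop:branch}
Every $x\in\Net$ admits a set $F(x)\subseteq\Net$ of at most $14$ points, all within $98\delta$ of $x$, such that for every $o\in W$ there are at least $7$ points $y\in F(x)$ for which $(x,y)$ is $o$-outward.
\end{prop}

\begin{proof}
Fix a locally finite Cayley graph of $H$, and let $e$ bound the $\hd$-distance between adjacent vertices of it. Put $r_1=r_0+e+100\delta$. Only finitely many $z\in H$ satisfy $\hd(x,z)<r_1$. As $H$ is one-ended and $x$ has infinite depth, there are $g,h\in H$ with $(g|h)_x\le\delta$ that are joined in this Cayley graph by a path $g=z_0,\dots,z_N=h$ with $\hd(x,z_t)\ge r_1$ for all $t$. Note that $(z_t|z_{t+1})_x\ge100\delta$.

For $j\in\{1,\dots,7\}$ we construct a point $y_j\in\Net$ with
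\begin{equation}\label{eq:yj}
38\delta\le\hd(x,y_j)\le98\delta\qquad\text{and}\qquad (5j-1)\delta\le(y_j|g)_x<(5j+2)\delta .
\end{equation}
Let $t$ be the last index with $(z_t|g)_x\ge5j\delta$, and put $z=z_t$. This index exists and is less than $N$, since $(g|g)_x\ge100\delta$ and $(h|g)_x\le\delta$. By Lemma~\ref{lem:hyp}(1),
\[
5j\delta>(z_{t+1}|g)_x\ge\min\{100\delta,(z|g)_x\}-\delta,
\]
so $5j\delta\le(z|g)_x<(5j+1)\delta$. Since $(g|h)_x\le\delta$, the same lemma gives $(z|h)_x\le2\delta$.

Let $w$ be the vertex on a geodesic of $X$ from $h$ to $z$ with $\hd(w,z)=\hd(x,z)-67\delta$. We have $\hd(h,z)\ge\hd(x,h)+\hd(x,z)-4\delta$. So $w$ exists and has distance at least $r_0+\delta$ from $h$ and from $z$. By the triangle inequality, $\hd(x,w)\ge67\delta$, and hence $(w|z)_x\ge67\delta$. By \eqref{eq:four},
\begin{align*}
\hd(x,w)&\le\max\{\hd(x,h)+\hd(w,z),\ \hd(x,z)+\hd(w,h)\}-\hd(h,z)+2\delta\\
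&=\max\{2(z|h)_x-67\delta,\ 67\delta\}+2\delta=69\delta .
\end{align*}
By \eqref{eq:deep}, there is $y_j\in\Net$ with $\hd(w,y_j)\le29\delta$. Then $38\delta\le\hd(x,y_j)\le98\delta$ and $(y_j|z)_x\ge38\delta$. Two applications of Lemma~\ref{lem:hyp}(1) give
\[
(y_j|g)_x\ge(5j-1)\delta\qquad\text{and}\qquad \min\{38\delta,(y_j|g)_x\}\le(z|g)_x+\delta<(5j+2)\delta .
\]
As $5j+2\le37$, this proves \eqref{eq:yj}.

By \eqref{eq:yj}, the points $y_1,\dots,y_7$ are distinct and satisfy $(y_j|g)_x\ge4\delta$. If $(o|g)_x\le2\delta$, then Lemma~\ref{lem:hyp}(1) gives $(o|y_j)_x\le3\delta$ for all $j$. Exchanging $g$ and $h$, we obtain seven points that serve all $o$ with $(o|h)_x\le2\delta$. Since $(g|h)_x\le\delta$, every $o$ satisfies one of these two conditions. We let $F(x)$ consist of both groups of points.
\end{proof}

\begin{lemma}\label{lem:indeg}
For $o\in W$ and $y\in\Net$, there are at most three points $x\in\Net$ such that $(x,y)$ is $o$-outward.
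\end{lemma}

\begin{proof}
Let $x\ne x'$ be two such points. Then $\hd(x,o)\le\hd(o,y)-\hd(x,y)+6\delta$, and likewise for $x'$. Applying \eqref{eq:four} to the pairs $x,x'$ and $o,y$, we get
\[
28\delta<\hd(x,x')\le|\hd(x,y)-\hd(x',y)|+8\delta .
\]
So the numbers $\hd(x,y)$ differ pairwise by more than $20\delta$. They lie in an interval of length $60\delta$.
\end{proof}

\subsection{Counting}\label{sub:count}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Put $K_0=2744\delta$ and let $k\ge K_0c$. Assume that some stable subgroup is not virtually free. It is hyperbolic, so by \cite{Dun} it splits as a finite graph of groups with finite edge groups and vertex groups with at most one end. Some vertex group $H$ is one-ended. It is undistorted in the given subgroup, and therefore stable. We apply Section~\ref{sub:branch} to $H$.

Since $H_0$ acts freely on $\Net$, we may choose the sets $F(x)$ equivariantly. Say that a color $i$ \emph{blocks} $x\in\Net$ if $F(x)\not\subseteq xW_{J_i}$. This depends only on the $H_0$-orbit of $x$. By \eqref{eq:few}, at most $14\cdot98\delta c\le k/2$ colors block a given point. As $H_0\backslash\Net$ is finite, some color $i$ blocks at most half of the orbits.

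A \emph{cluster} is a non-empty intersection of $\Net$ with a left coset of $W_{J_i}$. The clusters partition $\Net$, are permuted by $H_0$, and are finite by Lemma~\ref{lem:finite}. The stabilizer of a cluster in $H_0$ is finite, hence trivial. So each cluster maps injectively to $H_0\backslash\Net$, and the images partition this finite set. It follows that there is a cluster $B$ in which at most half of the points are blocked by $i$.

If $x\in B$ is not blocked, then $F(x)\subseteq B$. Fix $o\in W$. By Proposition~\ref{prop:branch}, there are at least $7|B|/2$ pairs in $B\times B$ that are $o$-outward. By Lemma~\ref{lem:indeg}, there are at most $3|B|$. This is a contradiction.
\end{proof}

\section{Labeling an arrangement in hyperbolic space}\label{sec:labels}

Fix $n\ge2$. In this section, $d$ is the metric of $\Hy^n$. We call a complete totally geodesic hypersurface of $\Hy^n$ a \emph{plane}. In Section~\ref{sub:arr} we choose an arrangement of planes. In Section~\ref{sub:lab} we label them by the vertices of a finite colored graph. In Section~\ref{sub:rec} we prove the property of the labels that will give stability.

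\subsection{The arrangement}\label{sub:arr}

The following construction is standard; see \cite{BHW}.

\begin{lemma}\label{lem:arr}
There are a locally finite set $\mathcal P$ of planes, invariant under a cocompact group of isometries, and an angle $\theta\in(0,\pi/2)$ such that every geodesic segment of length one is crossed in its interior by a member of $\mathcal P$ at an angle of at least $\theta$.
\end{lemma}

\begin{proof}
Realize $\Hy^n$ as a sheet of the hyperboloid of $q=-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. The matrices over $\Z[\sqrt2]$ preserving $q$ and this sheet form a cocompact lattice $G$. Let $v\in\Z[\sqrt2]^{n+1}$ with $q(v)>0$. The Galois conjugate of $q$ is definite, so the conjugates of the vectors in $Gv$ form a bounded set. Hence bounded subsets of $\R^{n+1}$ contain only finitely many vectors of $Gv$, and the $G$-orbit of the plane $v^\perp$ is locally finite.

The planes $v^\perp$ are dense among all planes. So every unit segment is crossed transversally in its interior by one of them. The same plane crosses all nearby unit segments at angles bounded away from zero. The space of unit segments is compact modulo $G$, so finitely many orbits of planes suffice.
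\end{proof}

From now on, planes are members of $\mathcal P$. A crossing at an angle of at least $\theta$ is \emph{steep}. Fix a point $o$ that lies on no plane. The \emph{height} of a plane $P$ is $\hgt(P)=d(o,P)$, and its \emph{foot} $\ft(P)$ is its closest point to $o$.

\begin{lemma}\label{lem:geom}
There are a constant $C\ge2$ and functions $\nu$ and $E$ with the following properties.
\begin{enumerate}
\item A closed ball of radius $r$ meets at most $\nu(r)$ planes.
\item If two planes both pass within distance $r$ of each of two points that are at least $E(r)$ apart, then they are equal or intersect.
\item If $d(z,P)>C$, then some plane disjoint from $P$ separates $z$ from $P$.
\item If $\hgt(P')\le\hgt(P)$, then $d(\ft(P),P')\le d(P,P')+2$.
\item Let $\gamma$ be a geodesic ray from $o$. If $P$ crosses $\gamma$ steeply at $\gamma(t)$, then $t-C\le\hgt(P)\le t$ and $d(\ft(P),\gamma(t))\le C$. Two planes that cross $\gamma$ steeply at points more than $2C$ apart are disjoint.
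\end{enumerate}
\end{lemma}

\begin{proof}
Local finiteness and cocompactness give (1). They also give $\epsilon>0$ such that disjoint planes are at distance at least $\epsilon$. Let $P,P'$ be disjoint and let $p_0\in P$ be the endpoint of their common perpendicular. Then $\sinh d(p,P')\ge\sinh(\epsilon)\cosh d(p,p_0)$ for all $p\in P$. This gives (2).

Let $\tanh C_0=\cos\theta$ and $C=C_0+2$. If a plane crosses a geodesic line steeply, then its orthogonal projection to the line lies within $C_0$ of the crossing point. For (3), take the line through $z$ perpendicular to $P$. The plane $P$ projects to a single point of it. A plane that crosses this line steeply on the side of $z$, at a distance between $C_0+1$ and $C_0+2$ from $P$, is as required.

In (5), the projection gives the last claim and the bounds $t-C_0\le\hgt(P)\le t$. The identity $\cosh t=\cosh\hgt(P)\,\cosh d(\ft(P),\gamma(t))$ then gives $d(\ft(P),\gamma(t))\le C_0+\log4\le C$.

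For (4), let $v,v'$ be unit normal vectors of $P,P'$ in the hyperboloid model. We have $\ft(P)=(o-\langle o,v\rangle v)/\cosh\hgt(P)$ and $|\langle v,v'\rangle|\le\cosh r$, where $r=d(P,P')$. Thus
\[
\sinh d(\ft(P),P')=|\langle\ft(P),v'\rangle|\le\frac{\sinh\hgt(P')+\sinh\hgt(P)\cosh r}{\cosh\hgt(P)}\le2\cosh r\le\sinh(r+2).\qedhere
\]
\end{proof}

Put
\[
R=\max\{2C+4,\ E(C+2)+1\}\qquad\text{and}\qquad D=R+2C+5 .
\]
Enumerate the planes in order of non-decreasing height, and write $P'\prec P$ if $P'$ comes before $P$. A \emph{parent} of $P$ is a plane $P'\prec P$ that meets $P$. By Lemma~\ref{lem:geom}(4), every parent of $P$ passes within distance $2$ of $\ft(P)$.

\begin{lemma}\label{lem:types}
There are an integer $T\ge 1$ and a map $\tau:\mathcal P\to\{1,\dots,T\}$, called the \emph{type}, such that
\begin{enumerate}
\item distinct planes at distance at most $D+4$ have distinct types;
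\item if $P$ and $P'$ are disjoint and $d(P,P')\le D$, then no parent of $P$ has type $\tau(P')$.
\end{enumerate}
In particular, the parents of a plane have distinct types.
\end{lemma}

\begin{proof}
Write $P\to P'$ if $P'\prec P$ and $d(P,P')\le D+4$. By Lemma~\ref{lem:geom}(1) and (4), at most $\nu_0=\nu(D+6)$ arrows leave each plane. Put $T=\nu_0^2+\nu_0+1$. Going through the planes in order, give each a type that differs from the types of all planes reached from it by one or two arrows. Then (1) holds.

For (2), let $P''$ be a parent of $P$. Note that $P''\ne P'$. If $P\prec P'$, then $P'\to P\to P''$. If $P'\prec P$, then $P'$ passes within $D+2$ of $\ft(P)$, so $d(P',P'')\le D+4$. In both cases $\tau(P'')\ne\tau(P')$.
\end{proof}

\subsection{The graph of labels}\label{sub:lab}

The constants chosen so far depend only on $n$. Now let $k$ be a large integer. A \emph{label} is a triple $\alpha=(\tau(\alpha),\col(\alpha),f_\alpha)$ consisting of a type in $\{1,\dots,T\}$, a color in $\{0,\dots,k-1\}$ and a function
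\[
f_\alpha:\{1,\dots,T\}\to\bigl(\{0,\dots,k-1\}\times\{0,1\}\bigr)\cup\{*\}.
\]
The set $\Lab$ of labels has $Tk(2k+1)^T$ elements. Put $m=\lceil\log_2|\Lab|\rceil\ge2$. Since $m$ grows logarithmically in $k$, we can fix $k$ so that
\begin{equation}\label{eq:k}
k\ge(2T+1)\,m\qquad\text{and}\qquad k\ge K_0(2T+1).
\end{equation}
Give the labels distinct \emph{names} in $\{0,1\}^m$, with digits indexed by the residues modulo $m$. For a color $i$, let $b_i(\beta)$ be the digit of the name of $\beta$ with index $i \bmod m$.

\begin{defn}\label{def:point}
A label $\alpha$ \emph{points to} a label $\beta$ if
\[
f_\alpha(\tau(\beta))=\bigl(\col(\beta),\,b_{\col(\alpha)}(\beta)\bigr).
\]
Two distinct labels are \emph{adjacent} if one of them points to the other.
\end{defn}

The labels to which a given label points have at most $T$ colors. This yields the next lemma.

\begin{lemma}\label{lem:joins}
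Of any two joined subsets of $\Lab$, one contains at most $2T$ colors.
\end{lemma}

\begin{proof}
Otherwise, choose $2T+1$ labels of distinct colors in each subset. There are $(2T+1)^2$ edges between the two selections. Each selected label points to at most $T$ labels of the other selection, so there are at most $2T(2T+1)$ such edges. This is a contradiction.
\end{proof}

The \emph{color} of a plane $P$ is $\col(P)=\lfloor\hgt(P)/R\rfloor\bmod k$. We define its label $\lambda(P)=(\tau(P),\col(P),f)$ by induction along $\prec$. For each parent $P'$ of $P$ we set
\[
f(\tau(P'))=\bigl(\col(P'),\,b_{\col(P)}(\lambda(P'))\bigr),
\]
and we give $f$ the value $*$ on all other types.

\begin{lemma}\label{lem:local}
Let $P\ne P'$ be planes with $d(P,P')\le D$. Then $\lambda(P)\ne\lambda(P')$, and these labels are adjacent if and only if $P$ and $P'$ intersect.
\end{lemma}

\begin{proof}
The types are distinct by Lemma~\ref{lem:types}(1). If the planes intersect, one is a parent of the other, and the label of the later plane points to that of the earlier one. If they are disjoint, Lemma~\ref{lem:types}(2) gives $f_{\lambda(P)}(\tau(P'))=f_{\lambda(P')}(\tau(P))=*$.
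\end{proof}

\subsection{The recognition property}\label{sub:rec}

Let $\gamma$ be a geodesic ray from $o$. For each integer $j\ge0$, choose a plane $G_j$ that crosses $\gamma$ steeply at a time
\[
t_j\in\bigl[(j+\tfrac12)R,\ (j+\tfrac12)R+1\bigr].
\]
We call the $G_j$ the \emph{markers} of $\gamma$. Note that $R-1\le t_{j+1}-t_j\le R+1$. By Lemma~\ref{lem:geom}(5), $G_j$ has color $j\bmod k$ and is disjoint from $G_{j+1}$. By Lemma~\ref{lem:local}, the labels of consecutive markers are distinct and non-adjacent.

\begin{prop}[Recognition property]\label{prop:rec}
For every integer $r\ge0$, the labels that are adjacent to all of $\lambda(G_{rk}),\dots,\lambda(G_{rk+k-1})$ form a clique.
\end{prop}

\begin{proof}
Let $\beta$ and $\beta'$ be two such labels. The labels to which they point have at most $2T$ colors in total. By \eqref{eq:k}, there are $m$ consecutive colors in $\{0,\dots,k-1\}$ that avoid all of these. Let $j$ range over the $m$ consecutive indices in $\{rk,\dots,rk+k-1\}$ for which $G_j$ has one of these $m$ colors.

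Then $\lambda(G_j)$ points to $\beta$. So $G_j$ has a parent $P_j$ of type $\tau(\beta)$ with
\[
b_{\col(G_j)}(\lambda(P_j))=b_{\col(G_j)}(\beta).
\]
By Lemma~\ref{lem:geom}(4) and (5), $P_j$ passes within $C+2$ of $\gamma(t_j)$. Hence consecutive $P_j$ are at distance at most $R+1+2(C+2)=D$. They have the same type, so they all equal one plane $P$. The names of $\lambda(P)$ and $\beta$ therefore agree in all $m$ digits, that is, $\beta=\lambda(P)$.

In the same way, $\beta'=\lambda(P')$ for a plane $P'$ that passes within $C+2$ of all these points $\gamma(t_j)$. Since $m\ge2$ and $R-1\ge E(C+2)$, the planes $P$ and $P'$ are equal or intersect. By Lemma~\ref{lem:local}, $\beta$ and $\beta'$ are equal or adjacent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Section~\ref{sub:graph} we enlarge $\Lab$ to the graph $\Delta=\Delta_n$. The remaining subsections prove parts (3), (1) and (2) of the theorem.

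\subsection{The defining graph}\label{sub:graph}

We add two kinds of vertices to $\Lab$. The first kind makes each $J_i$ wide. For each color $i$, we add two uncolored vertices $a_i$ and $a_i'$, which we call \emph{cone vertices}.

The second kind prevents wide sets from separating the graph. It is modeled on the graphs without $4$-cycles of \cite{ERS}. Choose a prime $p>|\Lab|+6k$ and a set $\Xi\subseteq\F_p\setminus\{0\}$ with $6k$ elements. Put
\[
Q=\Xi\times\F_p\subseteq\F_p^2 .
\]
Divide $\Xi$ into $3k$ pairs. For each pair $\{\xi,\xi'\}$, call the set $\{\xi,\xi'\}\times\F_p$ a \emph{strip}. Color the vertices of $Q$ so that the set $Q_i$ of vertices of color $i$ is a union of three strips, for each $i$.

We attach a line $L(v)\subseteq\F_p^2$ to each vertex $v$, using coordinates $(\xi,\eta)$. For $v=(\xi_0,\eta_0)\in Q$, let $L(v)$ be the line $\eta=\xi_0\xi-\eta_0$. To the labels and the cone vertices we attach pairwise distinct horizontal lines $\eta=\text{const}$. All these lines are distinct and non-vertical. For $v,v'\in Q$ we have $v'\in L(v)$ if and only if $v\in L(v')$.

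\begin{defn}\label{def:delta}
The graph $\Delta$ has vertex set $\Lab\sqcup Q\sqcup\{a_i,a_i'\mid 0\le i<k\}$ and the following edges.
\begin{itemize}
\item[(E1)] Labels are adjacent as in Definition~\ref{def:point}.
\item[(E2)] Each $v\in\Lab\cup Q$ is adjacent to all points of $L(v)\cap Q$ other than $v$.
\item[(E3)] Both $a_i$ and $a_i'$ are adjacent to all vertices of $J_i\setminus\{a_i,a_i'\}$.
\item[(E4)] Each $v\in\{a_i,a_i'\}$ is adjacent to all points of $L(v)\cap Q_i$.
\end{itemize}
\end{defn}

Two distinct lines meet at most once, and distinct horizontal lines are disjoint. This gives the following properties.
\begin{itemize}
\item[(Q1)] Two distinct colored vertices have at most one common neighbor in $Q$.
\item[(Q2)] Two distinct vertices in $\Lab\cup Q\cup\{a_i,a_i'\}$ have at most one common neighbor in $Q_i$.
\item[(Q3)] A vertex of $Q$ has at most one neighbor in $\Lab$.
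\end{itemize}

\subsection{Stable subgroups}

We check that the coloring of $\Delta$ is $(2T+1)$-admissible. The set $J_i$ is the join of $\{a_i,a_i'\}$ with the rest of $J_i$. The vertices $a_i,a_i'$ are not adjacent, and the rest contains the non-adjacent vertices $a_j,a_j'$ for $j\ne i$. So (A2) holds.

Let $A$ and $B$ be joined. For (A1), we may assume that each contains at least two colored vertices. By (Q1), each contains at most one vertex of $Q$. By Lemma~\ref{lem:joins}, one of $A\cap\Lab$ and $B\cap\Lab$ contains at most $2T$ colors. So (A1) holds with $c=2T+1$.

By \eqref{eq:k} and Theorem~\ref{thm:crit}, every stable subgroup of $W_\Delta$ is virtually free. This is part (3).

\subsection{Connectedness}

A graph is \emph{wide-avoidant} if for every wide set $J$ and any two vertices $s,t$ there is a path from $s$ to $t$ that meets $J$ at most in $\{s,t\}$.

\begin{thm}[Cordes--Levcovitz \cite{CL}]\label{thm:CL}
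A one-ended RACG with wide-avoidant defining graph has non-empty, connected and locally connected Morse boundary.
\end{thm}

\begin{lemma}\label{lem:strips}
Every strip spans a connected subgraph of $\Delta$, and every vertex outside a strip has a neighbor in it. Every clique and every wide set is disjoint from some strip.
\end{lemma}

\begin{proof}
Consider the strip $\{\xi,\xi'\}\times\F_p$. Each line $L(v)$ meets both of its columns, so every vertex outside the strip has a neighbor in it. In the sequence
\[
(\xi,\eta),\quad(\xi',\xi\xi'-\eta),\quad(\xi',\xi'^2-\xi\xi'+\eta),\quad(\xi,2\xi\xi'-\xi'^2-\eta),\quad(\xi,\eta+(\xi-\xi')^2),
\]
consecutive vertices are equal or adjacent. Since $p$ is prime, the column $\{\xi\}\times\F_p$ lies in one component of the strip. Every vertex of the other column has a neighbor in it. So the strip is connected.

By (Q1), a clique has at most three vertices in $Q$, so it misses a strip. Let $J=A\sqcup B$ be wide, where $A$ and $B$ are joined and are not cliques. It suffices to find a color $i$ with $|J\cap Q_i|\le2$, because $Q_i$ consists of three strips.

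If both $A$ and $B$ contain at least two colored vertices, then $|J\cap Q|\le2$ by (Q1). Otherwise we may assume that $B$ contains at most one colored vertex. Choose two distinct non-adjacent vertices of $B$. One of them is $a_i$ or $a_i'$ for some $i$. By (E3), the other one lies in $\{a_i,a_i'\}$ or has color $i$. So $|A\cap Q_i|\le1$ by (Q2), and $|J\cap Q_i|\le2$.
\end{proof}

By Lemma~\ref{lem:strips}, any two vertices are joined by a path whose interior lies in a strip disjoint from a prescribed clique or wide set. So $\Delta$ is connected and wide-avoidant, it is neither a clique nor wide, and no clique separates it. In particular, $W_\Delta$ is one-ended \cite[Sec.~8.7]{Dav}. Part (1) now follows from Theorem~\ref{thm:CL}.

\subsection{The stable embedding}

Let $\Omega\subseteq\Hy^n$ be the complement of the union of all planes. For $z\in\Omega$, take a path from $o$ to $z$ that is transverse to the planes and misses their pairwise intersections. Let $\varphi(z)\in W_\Delta$ be the product of the labels of the planes crossed by this path, in order.

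This does not depend on the path. Indeed, a homotopy in general position changes the word in two ways only. At a tangency with a plane $P$, it inserts or deletes $\lambda(P)\lambda(P)$. When it passes through an intersection of codimension two, it reorders the labels of the planes containing this intersection, and these labels commute by Lemma~\ref{lem:local}.

For $z,z'\in\Omega$, let $P_1,\dots,P_N$ be the planes that cross the geodesic segment $[z,z']$, listed in order. Planes crossing at the same point may be listed in any order. Then
\[
\varphi(z)^{-1}\varphi(z')=\lambda(P_1)\cdots\lambda(P_N).
\]

\begin{lemma}\label{lem:geod}
The word $\lambda(P_1)\cdots\lambda(P_N)$ is geodesic.
\end{lemma}

\begin{proof}
Otherwise there are $i<j$ such that $\lambda(P_i)=\lambda(P_j)$ and $\lambda(P_l)$ is adjacent to $\lambda(P_i)$ for all $i<l<j$. By Lemma~\ref{lem:local}, $P_j$ is disjoint from $P_i$. Let $l\le j$ be the first index after $i$ such that $P_l$ is disjoint from $P_i$, and let $q$ be the point at which $P_l$ crosses the segment.

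If $d(q,P_i)>C$, then Lemma~\ref{lem:geom}(3) gives a plane that is disjoint from $P_i$ and crosses the segment strictly between $P_i$ and $q$. This contradicts the choice of $l$. So $d(P_l,P_i)\le C\le D$. By Lemma~\ref{lem:local}, $\lambda(P_l)$ is neither equal nor adjacent to $\lambda(P_i)$, a contradiction.
\end{proof}

If $[z,z']$ has length $s$, then $\lfloor s\rfloor\le N\le\nu(1)(s+1)$ by Lemmas~\ref{lem:arr} and~\ref{lem:geom}(1). So $\varphi$ is a quasi-isometric embedding of $\Omega$. We extend it to $\Hy^n$ by giving each remaining point the value of a point of $\Omega$ within distance one.

To prove stability, let $z\in\Omega\setminus\{o\}$, and let $\sigma$ be the geodesic of $\Sigma_\Delta$ from $1$ to $\varphi(z)$ read off from $[o,z]$. Let $G_j$ be the markers of the ray from $o$ through $z$. Each $G_j$ that crosses $[o,z]$ gives an edge of $\sigma$; let $\mathfrak g_j$ be the dual hyperplane. The labels of consecutive markers are distinct and non-adjacent, so the $\mathfrak g_j$ form a chain.

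Put $\mathfrak h_r=\mathfrak g_{rk}$ whenever this is defined. The markers $G_{rk}$ cut $[o,z]$ into pieces of length at most $kR+1$. So there is a number $\ell$, independent of $z$, such that every subsegment of $\sigma$ of length $\ell$ crosses some $\mathfrak h_r$.

Consider a hyperplane that crosses $\mathfrak h_r$ and $\mathfrak h_{r+1}$. It crosses all $\mathfrak g_j$ between them. So its label $v$ is adjacent to $\lambda(G_{rk}),\dots,\lambda(G_{rk+k-1})$, which are labels of all $k$ colors. The vertex $v$ is not $a_i$ or $a_i'$, because these have no neighbor of color $i$ in $\Lab$. It is not in $Q$, by (Q3). Hence $v\in\Lab$, and by Proposition~\ref{prop:rec} all such $v$ form a clique.

By Lemma~\ref{lem:morse}, $\sigma$ is $M$-Morse with $M$ independent of $z$. By (S1), all geodesics between points of the image of $\varphi$ are $M'$-Morse for one function $M'$. So $\varphi$ is a stable embedding, and by (S2) the sphere $\partial\Hy^n$ embeds in $\morse W_\Delta$. This proves part (2) and completes the proof of Theorem~\ref{thm:main}.\qed

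\section{Applications and questions}\label{sec:appl}

We deduce the two corollaries and then list what our method leaves open.

\subsection{Stable subsets}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
By Bonk--Schramm \cite{BS}, $G$ embeds quasi-isometrically in $\Hy^n$ for all large $n$. By the Menger--N\"obeling theorem, $Z$ embeds in the sphere $\partial\Hy^n$ for all large $n$. The composition of a quasi-isometric embedding into $\Hy^n$ with $\varphi$ is again stable. So $W=W_{\Delta_n}$ works for large $n$, by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Comparison with RAAGs}

The \emph{four-cycle graph} of $\Delta$ has the induced $4$-cycles as vertices, and two of them are adjacent if they share a pair of non-adjacent vertices. Suppose that this graph is connected and that every vertex of $\Delta$ lies in an induced $4$-cycle. Then $\Delta$ is \emph{strongly $\mathcal{CFS}$}. In this case, every Morse subgroup of infinite index in $W_\Delta$ is stable, by Russell--Spriano--Tran \cite{RST}. If moreover $\Delta$ is not wide, then $W_\Delta$ has quadratic divergence \cite{DaT,BFHS,Lev}.

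\begin{proof}[Proof of Corollary~\ref{cor:raag}]
We have seen that $W_{\Delta_n}$ is one-ended and that $\Delta_n$ is not wide. Let $s,t$ be distinct non-adjacent vertices. By (E3), they span an induced $4$-cycle with $a_j$ and $a_j'$ for all but at most two colors $j$. Every vertex lies in such a pair, since a vertex of color $i$ is not adjacent to both $a_i$ and $a_i'$. So every vertex lies in an induced $4$-cycle.

It also follows that every induced $4$-cycle is connected in the four-cycle graph to one of the cycles $\{a_i,a_i',a_j,a_j'\}$. These cycles are connected to each other. Thus $\Delta_n$ is strongly $\mathcal{CFS}$. The results quoted above and Theorem~\ref{thm:main}(3) give the first sentence of the corollary. The second follows from Theorem~\ref{thm:raag}, because $\morse W_{\Delta_n}$ contains a circle.
\end{proof}

\subsection{Questions}

The graphs $\Delta_n$ contain large cliques, since cone vertices with different indices are adjacent. We do not know whether this can be avoided.

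\begin{ques}
Let $\Delta$ be triangle-free, and suppose that $\morse W_\Delta$ is non-empty and connected. Does $W_\Delta$ contain a stable surface subgroup?
\end{ques}

Theorem~\ref{thm:main} passes to all groups commensurable to $W_{\Delta_n}$, including torsion-free ones. Our counting argument uses the coloring, however, so it does not apply directly to groups that are only quasi-isometric to $W_{\Delta_n}$.

\begin{ques}
Is the existence of a one-ended stable subgroup a quasi-isometry invariant?
\end{ques}

Finally, total disconnectedness of $\morse W_\Delta$ can be decided from $\Delta$ \cite{CKR}. By Theorem~\ref{thm:main}, this does not settle the corresponding problem for subgroups.

\begin{ques}
Is there an algorithm that decides from $\Delta$ whether all stable subgroups of $W_\Delta$ are virtually free?
\end{ques}

\end{document}
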